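\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\abar}{\bar a}
\newcommand{\gauss}{\mathfrak g}
\newcommand{\shift}{\mathfrak s}
\newcommand{\XX}{\mathfrak X}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\Cpt}{\overline{\Theta}}
\newcommand{\Sig}{\overline{\Sigma}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\K}{\mathbf K}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\bord}{\overline{\mathrm{ord}}}
\newcommand{\seq}[1]{\langle #1\rangle}
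\DeclareMathOperator{\sgn}{sgn}

\title[A sign lemma for sector renormalization]{A sign lemma for the
combinatorics of sector renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Lim's
paper \emph{The combinatorics of sector renormalization}: the symbolic coding
of rotation numbers, the two universal properties of the parabolic
compactification, and the existence and uniqueness of topological cascades.
The coding and the first universal property come from one compact family of
contractions of the interval. The second universal property and the space
order on the continuant group come from one lemma, which says that an integer
combination of renormalization lengths has constant sign near every
combinatorics, parabolic or not.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
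\tableofcontents

\section{Introduction}

Sector renormalization replaces an irrational rotation by its first return
map to a fundamental sector. On rotation numbers, it acts by the map
\[
  \gauss:\Theta\to\Theta,\qquad
  \gauss(\theta)\equiv-\frac1\theta \pmod 1,\qquad\text{where }
  \Theta:=\Big(-\frac12,\frac12\Big)\setminus\Q .
\]
In \cite{Lim}, Lim described $\gauss$, its natural compactification, and the
dynamics on the line attached to its bi-infinite orbits. These results are
the combinatorial input to the rigidity theorem of Dudko, Lim, and Lyubich
\cite{DLL}. The purpose of this note is to reprove Theorems A, B, and C of
\cite{Lim} in full by a shorter route. No result of \cite{Lim} is assumed.

\subsection{Modified continued fractions}

Let $\Sigma:=\{-1,+1\}\times\{2,3,\ldots\}$. We write the terms of a sequence
of symbols as $s_n=(\eps_n,\abar_n)$, denote the shift by $\shift$, and put
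\[
  b_n:=\abar_n+\frac{1+\eps_n\eps_{n+1}}2,\qquad
  [x_1,\ldots,x_n]_-:=1/(x_1-1/(x_2-\cdots-1/x_n)).
\]
The \emph{itinerary} $\YY(\theta)\in\Sigma^\N$ of $\theta\in\Theta$ is given by
\[
  \eps_{n+1}=\sgn\theta_n,\qquad \abar_{n+1}=\lfloor 1/|\theta_n|\rfloor,
  \qquad\text{where }\theta_n:=\gauss^n(\theta),\ n\ge0 .
\]

\begin{thmx}\label{A}
The limit
$\XX(\seq{s_n}_{n\ge1}):=\lim_n[\eps_1b_1,\ldots,\eps_nb_n]_-$
exists and defines a homeomorphism $\XX:\Sigma^\N\to\Theta$. Its inverse is
$\YY$, and $\XX\circ\shift=\gauss\circ\XX$.
\end{thmx}

\subsection{The parabolic compactification}

A \emph{compactification} of $(\Theta,\gauss)$ is a triple $(\iota,Z,f)$
consisting of a compact space $Z$, a dense embedding $\iota:\Theta\to Z$, and
a continuous map $f:Z\to Z$ with $f\circ\iota=\iota\circ\gauss$. It
\emph{respects} a map $u:\Theta\to Y$ if $u=v\circ\iota$ for some continuous
$v:Z\to Y$. It \emph{factors to} $(\iota',Z',f')$ if there is a continuous
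surjection $\phi:Z\to Z'$ with $\phi\circ\iota=\iota'$ and
$\phi\circ f=f'\circ\phi$. Set
\[
  \Sig:=\{-1,+1\}\times\{2,3,\ldots,\infty\},\qquad \Cpt:=\Sig^{\N},
\]
where $\infty$ is the limit of the integers. By Theorem \ref{A},
$(\YY,\Cpt,\shift)$ is a compactification, called the \emph{parabolic
compactification}.

Two maps on $\Theta$ are relevant. The \emph{segment embedding}
$\eta:\Theta\to[0,1]$ sends $\theta$ to its fractional part. To define the
\emph{dynamical embedding}, let $q_{[-1]}=0$, $q_{[0]}=1$, and
\begin{equation}\label{eq:q}
  q_{[n+1]}=b_{n+1}q_{[n]}-\eps_n\eps_{n+1}q_{[n-1]}\qquad(n\ge0),
\end{equation}
where the symbols are those of $\YY(\theta)$ and $\eps_0$ is arbitrary. For
$k,m\ge1$, let $\Omega_{k,m}$ be the finite discrete set of maps
$\{0,\ldots,k\}^{m+1}\to\T=\R/\Z$, taken up to orientation-preserving
homeomorphisms of $\T$. Let $\ord_{k,m}(\theta)$ be the class of
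\[
  (j_0,\ldots,j_m)\mapsto(j_0q_{[0]}+\cdots+j_mq_{[m]})\,\theta \bmod 1 .
\]
These are the coordinates of $\ord:\Theta\to\Omega:=\prod_{k,m}\Omega_{k,m}$.

\begin{thmx}\label{B}
Let $u$ be either $\eta$ or $\ord$. The parabolic compactification respects
$u$, and every compactification respecting $u$ factors to it, compatibly with
the extensions of $u$. These properties determine it up to isomorphism. In
particular, a compactification respects $\eta$ if and only if it respects
$\ord$.
\end{thmx}

\subsection{The continuant group and topological cascades}

Fix $\bth=\seq{s_n}_{n\in\Z}\in\Sig^\Z$, and call it \emph{irrational} if it
lies in $\Sigma^\Z$. Its \emph{continuant group} $\K=\K_{\bth}$ is the
abelian group with generators $Q_{[n]}$, $n\in\Z$, and one relation
$Q_{[n+1]}=b_{n+1}Q_{[n]}-\eps_n\eps_{n+1}Q_{[n-1]}$ for each $n$ with
$\abar_{n+1}<\infty$. We will work with the generators
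$E_n:=-\eps_{n+1}Q_{[n]}$, in which the relations read
\begin{equation}\label{eq:E}
  E_{n-1}=b_{n+1}E_n-\eps_{n+1}\eps_{n+2}E_{n+1}
  \qquad(\abar_{n+1}<\infty).
\end{equation}
A \emph{space order} is a translation-invariant total order $\lhd$ on $\K$
such that for all $n$,
\begin{itemize}
\item[(S1)] $0\lhd E_n$, and $E_n\lhd E_{n-1}$ if $\eps_n=\eps_{n+1}$;
\item[(S2)] $kE_n\lhd E_{n-1}$ for all $k\ge1$ if $\abar_{n+1}=\infty$.
\end{itemize}
These are the axioms of \cite[\S5.3]{Lim} written in our generators; see
Remark \ref{rem:dictionary}.

\begin{thmx}\label{C}
For every $\bth\in\Sig^\Z$, the group $\K$ has a unique space order $\lhd$,
and an action $\{A^P\}_{P\in\K}$ on $\R$ such that
\begin{enumerate}
\item every $A^P$ is an increasing homeomorphism;
\item $P\mapsto A^P(0)$ is strictly increasing on $(\K,\lhd)$ and has dense
image.
\end{enumerate}
Any two such actions are topologically conjugate. If $\bth$ is irrational,
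there is such an action by translations, and any two of those are linearly
conjugate.
\end{thmx}

An action satisfying (1) and (2) is called a \emph{topological cascade}.

\subsection{Method and historical remarks}

\subsubsection{On the original proofs}

The only earlier proofs of Theorems \ref{B} and \ref{C} that we know of are
those of \cite{Lim}; the account in \cite[\S3]{DLL} refers to them. Three
separate computations carry the weight there. Theorem \ref{A} uses identities
and growth estimates for convergents \cite[\S3.1]{Lim}. The extension of
$\ord$ uses an induction over the parabolic levels with estimates on the
$q_{[n]}$ \cite[\S4.1.3]{Lim}. The space order is constructed in parallel
with the time order, by converting to regular continued fractions, finding
free bases of $\K$, and mapping $\K$ to a group of formal Laurent series
\cite[\S\S5.1--5.3]{Lim}.

We avoid the first computation by observing that, in the coordinate $\eta$,
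the inverse branches of $\gauss$ extend to a continuous family of
contractions indexed by $\Sig$. We replace the other two by a single
statement, Lemma \ref{lem:sign}. The idea is to send $E_n$ to the \emph{germ
at $\bth$} of the $n$th renormalization length, regarded as a function of
irrational combinatorics. The space order axioms are then consistent because
actual lengths satisfy them, and $\ord$ extends because each germ has a sign.
We do not need, and do not discuss, the further results of \cite{Lim} on the
time order and on tilings.

\subsubsection{On borrowed ideas}

The expansion in Theorem \ref{A} is a form of the nearest integer continued
fraction studied by Hurwitz \cite{Hur}. Coding by contractions is standard
\cite{Hut}, and the bound $\gauss'\ge4$ is already used in \cite{Lim}.
Ordering functions by their eventual sign is classical \cite{Har}. So is
viewing non-Archimedean orders on $\Z^2$ as limits of Archimedean ones; see
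\cite{Sik} and \cite[Example 1.3.1]{Riv}. For irrational $\bth$, our positive
cone is essentially that of Effros and Shen \cite{ES}.

Generating a cone from the axioms is the strategy of \cite[\S5.2]{Lim}, and
the minimality argument in Lemma \ref{lem:sign} condenses the Euclidean
induction and leading-term argument given there. Two soft steps are kept from
\cite{Lim} with little change: the orbit map in \S\ref{ss:universal}, and the
passage from an order to an action in \S\ref{ss:cascade}. The latter is the
usual dynamical realization of an ordered group \cite[\S2]{Nav}.

\section{Renormalization of irrational rotations}

\subsection{Inverse branches}

For $s=(\pm1,a)\in\Sig$, define $h_s:[0,1]\to[0,1]$ by
\[
  h_{+,a}(x):=\frac1{a+1-x},\qquad h_{-,a}(x):=1-\frac1{a+x},
\]
so that $h_{+,\infty}\equiv0$ and $h_{-,\infty}\equiv1$. The value $h_s(x)$
is continuous in $(s,x)$, and $|h_s'|\le1/4$.

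\begin{lemma}\label{lem:branch}
Let $x\in[0,1]$.
\begin{enumerate}
\item The map $s\mapsto h_s(x)$ is injective on $\Sig$.
\item For $\theta\in\Theta$, we have $h_s(x)=\eta(\theta)$ if and only if
$s=(\sgn\theta,\lfloor1/|\theta|\rfloor)$ and $x=\eta(\gauss(\theta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed sign, $h_{\pm,a}(x)$ is strictly monotone in $a$. Also
$h_{+,a}(x)\le\frac12\le h_{-,a'}(x)$, where equality on the left requires
$x=1$ and equality on the right requires $x=0$. This gives (1). The same
inequalities show that $h_s(x)=\eta(\theta)$ forces the sign of $s$ to be
$\sgn\theta$. The equation then says $1/\theta=a+1-x$ if $\theta>0$, and
$-1/\theta=a+x$ if $\theta<0$. Since $\theta$ is irrational, (2) follows.
\end{proof}

For $\sigma=\seq{s_n}_{n\ge1}\in\Cpt$, the nested closed intervals
$h_{s_1}\circ\cdots\circ h_{s_n}([0,1])$ have length at most $4^{-n}$. Denote
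their common point by $\bar\eta(\sigma)$. The map $\bar\eta:\Cpt\to[0,1]$ is
the uniform limit of the continuous maps
$\sigma\mapsto h_{s_1}\circ\cdots\circ h_{s_n}(0)$, so it is continuous. It
satisfies
\begin{equation}\label{eq:eta}
  \bar\eta(\sigma)=h_{s_1}(\bar\eta(\shift\sigma))
  \qquad\text{and}\qquad \bar\eta\circ\YY=\eta ,
\end{equation}
the second identity by repeated use of Lemma \ref{lem:branch}(2).

\subsection{The coding}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\sigma\in\Sigma^\N$ and $x_n:=\bar\eta(\shift^n\sigma)$. By
\eqref{eq:eta}, $x_n\in(0,1)$, and $x_{n+1}$ differs by an integer from
$-1/x_n$ or $1/(1-x_n)$. If $x_0$ were rational, the $x_n$ would be rationals
with strictly decreasing denominators. Hence $x_0=\eta(\theta)$ for some
$\theta\in\Theta$, and $\sigma=\YY(\theta)$ by Lemma \ref{lem:branch}(2).
Together with \eqref{eq:eta}, this shows that $\YY$ is a bijection onto
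$\Sigma^\N$ with inverse $\eta^{-1}\circ\bar\eta$. The inverse is continuous,
and so is $\YY$, whose coordinates are locally constant. Clearly
$\YY\circ\gauss=\shift\circ\YY$.

It remains to identify the inverse with $\XX$. Put $d_n:=(1-\eps_n)/2$. The
definition of $h_s$ gives
\begin{equation}\label{eq:chart}
  h_{s_n}(d_{n+1}+t)=d_n+\frac1{\eps_nb_n-t}
  \qquad\text{whenever } d_{n+1}+t\in[0,1].
\end{equation}
Therefore
$[\eps_1b_1,\ldots,\eps_nb_n]_-=h_{s_1}\circ\cdots\circ h_{s_n}(d_{n+1})-d_1$,
which tends to $\eta(\theta)-d_1=\theta$.
\end{proof}

\subsection{Lengths}

An element of $\Sigma^\Z$ determines numbers
$\theta_n:=\XX(s_{n+1},s_{n+2},\ldots)$ and positive \emph{lengths} $l_n$,
$n\in\Z$, by
\[
  l_{-1}=1,\qquad l_n=|\theta_n|\,l_{n-1}.
\]
Note that $l_n<l_{n-1}/2$. By \eqref{eq:eta} and \eqref{eq:chart},
$1/\theta_n=\eps_{n+1}b_{n+1}-\theta_{n+1}$. Multiplying by $\eps_{n+1}l_n$,
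we get
\begin{equation}\label{eq:l}
  l_{n-1}=b_{n+1}l_n-\eps_{n+1}\eps_{n+2}\,l_{n+1}.
\end{equation}
The ratio $l_{n-1}/l_n$ has integer part $\abar_{n+1}$, and its distance to
$\Z$ is $|\theta_{n+1}|$. Thus
\begin{equation}\label{eq:gap}
  l_{n+1}\le l_{n-1}-\abar_{n+1}l_n<l_n .
\end{equation}

\section{The sign lemma}

Fix $\bth=\seq{(\eps_n,\abar_n)}_{n\in\Z}\in\Sig^\Z$. We say that a statement
holds \emph{near} $\bth$ if it holds at every irrational point of some
neighborhood of $\bth$. This is never vacuous, as $\Sigma^\Z$ is dense. A
\emph{germ} is a real function on $\Sigma^\Z$ considered up to equality near
$\bth$. It is \emph{positive} (\emph{negative}) if it is strictly positive
(negative) near $\bth$.

All signs and all finite entries $\abar_n$ of $\bth$ are constant near
$\bth$, the neighborhood depending on $n$. So by \eqref{eq:l}, the germs of
the functions $l_n$ satisfy every relation \eqref{eq:E}, and there is a
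homomorphism
\[
  L:\K\to\{\text{germs at }\bth\},\qquad L(E_n)=l_n .
\]
Let $C\subset\K$ be the set of non-empty finite sums of the elements
\begin{equation}\label{eq:gen}
  E_{n-1}-kE_n,\qquad n,k\in\Z,\quad 0\le k\le\abar_{n+1}.
\end{equation}

\begin{lemma}[Sign lemma]\label{lem:sign}
The group $\K$ is the disjoint union of $C$, $\{0\}$, and $-C$. On these
three sets, the germ $L(P)$ is positive, zero, and negative respectively.
\end{lemma}

\begin{proof}
For fixed $n$ and $k$, the condition $k\le\abar_{n+1}$ is open. By
\eqref{eq:gap}, $L$ therefore sends each element \eqref{eq:gen}, and hence
each element of $C$, to a positive germ. This proves the second assertion and
the disjointness.

Now let $P\ne0$. Among all expressions
\[
  P=c_0E_m+c_1E_{m+1}+\cdots+c_rE_{m+r},\qquad m,c_i\in\Z,\quad r\ge0,
\]
choose one with $r$ minimal and, subject to this, with $|c_r|$ minimal. Then
$c_0\ne0$. After replacing $P$ by $-P$ if necessary, we have $c_0>0$, and we
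claim that $P\in C$. Taking $k=0,1$ in \eqref{eq:gen} shows that $C$ contains
$E_i$ and $E_i\pm E_j$ for all $i<j$. In particular, we may assume $r\ge1$.

\smallskip\noindent\underline{Case 1:} $\abar_{m+2}=\infty$.
With $k:=|c_1|+\cdots+|c_r|$, we have
\[
  P=(E_m-kE_{m+1})+(c_0-1)E_m+\sum_{i=1}^r\big(|c_i|E_{m+1}+c_iE_{m+i}\big).
\]
The first term lies in $C$ and the others lie in $C\cup\{0\}$.

\smallskip\noindent\underline{Case 2:} $\abar_{m+2}<\infty$.
Substitute $E_m=b_{m+2}E_{m+1}\pm E_{m+2}$. If $r\ge2$, this shortens the
expression, so $r=1$. The new expression then has last coefficient $\pm c_0$,
so $|c_1|\le c_0$. Hence
\[
  P=(c_0-|c_1|)E_m+|c_1|(E_m\pm E_{m+1})\in C. \qedhere
\]
\end{proof}

\section{The parabolic compactification}

\subsection{The dynamical embedding}

\begin{proposition}\label{prop:ord}
There is a continuous injective map $\bord:\Cpt\to\Omega$ such that
$\bord\circ\YY=\ord$.
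\end{proposition}

\begin{proof}
Identify $\Theta$ with $\Sigma^\N$, and regard $\Cpt$ as a subspace of
$\Sig^\Z$ by setting $s_n=(+1,2)$ for $n\le0$. By \eqref{eq:l}, the numbers
$\delta_n:=\eps_{n+1}l_n$ obey the recursion \eqref{eq:q}, and they start
with $\delta_{-1}=1$ and $\delta_0=\theta$. So
$q_{[n]}\theta\equiv\delta_n\pmod1$, and $\ord_{k,m}(\theta)$ is the
arrangement in $\T$ of the numbers
\[
  y_j:=j_0\delta_0+\cdots+j_m\delta_m\in(-k,k),\qquad
  j\in\{0,\ldots,k\}^{m+1}.
\]

\noindent\underline{Extension.}
Consider the signs, in $\{-,0,+\}$, of the finitely many numbers
\[
  y_i-y_j-c\,l_{-1},\qquad c\in\Z,\quad|c|\le2k.
\]
Since $y_0=0$, they determine the integer parts of the $y_j$, then all
equalities and inequalities among the fractional parts, and hence
$\ord_{k,m}(\theta)$. Near a given $\sigma\in\Cpt$, each of these numbers is
a fixed integer combination of lengths, so its sign is constant near $\sigma$
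by Lemma \ref{lem:sign}. Thus $\ord_{k,m}$ is constant near $\sigma$.
Assigning this constant to $\sigma$ gives a locally constant extension of
$\ord_{k,m}$ to $\Cpt$. These extensions are the coordinates of $\bord$.

\smallskip\noindent\underline{Injectivity.}
Define $y_j$ by the same formula for all $j\in\Z^{m+1}$. Adding a common
vector to three indices rotates the three corresponding points of $\T$. So,
for any three indices, the cyclic orientation of these points is recorded by
$\ord_{k,m}$ once $k$ is large. Given $\sigma\ne\sigma'$, it therefore
suffices to find three indices that give opposite orientations near $\sigma$
and near $\sigma'$.

If $\eps_{n+1}\ne\eps'_{n+1}$ for some $n\ge0$, take the triple
$(0,\delta_n,2\delta_n)$. Its orientation is $\sgn\delta_n$, because
$|\delta_n|<1/2$. Otherwise all signs agree, and we may assume
$a:=\abar_{n+1}<\abar'_{n+1}$ for some $n\ge0$. Modulo $1$, the triple
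$(al_n,\,l_{n-1},\,(a+1)l_n)$ is given by the same three indices near
$\sigma$ and near $\sigma'$. By \eqref{eq:gap},
\begin{align*}
  &al_n<l_{n-1}<(a+1)l_n<al_n+1 &&\text{near }\sigma,\\
  &0<al_n<(a+1)l_n<l_{n-1}\le1 &&\text{near }\sigma'.
\end{align*}
The two orientations are opposite.
\end{proof}

\subsection{Universal properties}\label{ss:universal}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{eq:eta} and Proposition \ref{prop:ord}, $u$ has a continuous
extension $\bar u:\Cpt\to Y$, where $Y$ is $[0,1]$ or $\Omega$. The orbit map
\[
  U:\Cpt\to\prod_{n\ge0}Y,\qquad
  U(\sigma):=\seq{\bar u(\shift^n\sigma)}_{n\ge0},
\]
is injective. Indeed, $\bord$ is itself injective. For $u=\eta$, the terms
$x_n$ of $U(\sigma)$ satisfy $x_{n-1}=h_{s_n}(x_n)$, which determines $s_n$
by Lemma \ref{lem:branch}(1). By compactness, $U$ is a homeomorphism onto a
closed set.

Let $(\iota,Z,f)$ respect $u$, with extension $v$, and put
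$V(z):=\seq{v(f^n(z))}_{n\ge0}$. Then $V\circ\iota=U\circ\YY$, so
$V(Z)\subset U(\Cpt)$ by density. The map $\phi:=U^{-1}\circ V$ is continuous
and satisfies
\[
  \phi\circ\iota=\YY,\qquad\phi\circ f=\shift\circ\phi,\qquad
  \bar u\circ\phi=v .
\]
Its image is compact and dense, so it is surjective. This is the required
factor map. Moreover, $\bar\eta\circ\phi$ and $\bord\circ\phi$ show that
$(\iota,Z,f)$ respects both $\eta$ and $\ord$.

Finally, if $(\iota,Z,f)$ has the universal property too, there is a factor
map $\phi':\Cpt\to Z$. By density, $\phi\circ\phi'$ is the identity. As
$\phi'$ is surjective, $\phi$ and $\phi'$ are mutually inverse isomorphisms.
\end{proof}

\section{The continuant group and topological cascades}

Fix $\bth\in\Sig^\Z$, and let $C$ and $L$ be as in Lemma \ref{lem:sign}.

\subsection{The space order}

\begin{proposition}\label{prop:order}
The group $\K$ has a unique space order. Its positive cone is $C$, and it is
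a dense order without endpoints.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sign}, $C$ is the positive cone of a translation-invariant
total order $\lhd$. It satisfies (S1) and (S2) by the definition of $C$.

Conversely, consider any space order. If $\abar_{n+1}<\infty$, then
\eqref{eq:E} gives
\[
  E_{n-1}-\abar_{n+1}E_n=
  \begin{cases}
    E_{n+1}&\text{if }\eps_{n+1}\ne\eps_{n+2},\\
    E_n-E_{n+1}&\text{if }\eps_{n+1}=\eps_{n+2},
  \end{cases}
\]
which is positive by (S1). Using also (S2) and the positivity of $E_n$, we
see that all elements \eqref{eq:gen} are positive. So this order extends the
total order $\lhd$, and must equal it.

If $P\in C$, then by \eqref{eq:gap} there is some $n$ such that
$L(P)\ge l_{n+1}>l_{n+2}$ near $\bth$. By Lemma \ref{lem:sign},
$0\lhd E_{n+2}\lhd P$, so the order is dense. It has no endpoints since
$R-E_0\lhd R\lhd R+E_0$ for every $R\in\K$.
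\end{proof}

\begin{remark}\label{rem:dictionary}
In \cite{Lim}, the axioms are stated for the \emph{slow} generators $Q_m$.
These are obtained by listing the $Q_{[n]}$ in order, inserting
$Q_{[n]}-Q_{[n-1]}$ just before $Q_{[n]}$ whenever $\eps_n=\eps_{n+1}$, and
numbering the list so that $Q_0=Q_{[0]}$. The first axiom there says that the
$\lhd$-signs of the $Q_m$ alternate and that $Q_0$ has sign $-\eps_1$.
Equivalently, each $Q_{[n]}$ has sign $-\eps_{n+1}$, and each inserted term
$\eps_{n+1}(E_{n-1}-E_n)$ has sign $\eps_{n+1}$. This is (S1). The second
axiom says that if $Q_m=Q_{[n]}$ and $\abar_{n+1}=\infty$, then $-kQ_m$ lies
between $0$ and $Q_{m-1}$ for all $k\ge1$. Given (S1), it reads
$kE_n\lhd E_{n-1}$ for all $k$ if $\eps_n\ne\eps_{n+1}$, and
$kE_n\lhd E_{n-1}-E_n$ for all $k$ otherwise. Either way, it is (S2).
\end{remark}

\subsection{Cascades}\label{ss:cascade}

We use two classical facts about orders. Every non-empty countable dense
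total order without endpoints is isomorphic to $\Q$ (Cantor's theorem; see
\cite[Chapter 4]{HJ}). Every increasing bijection between dense subsets of
$\R$ extends uniquely, by taking suprema, to an increasing homeomorphism of
$\R$.

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{prop:order} and Cantor's theorem, there is an increasing
bijection $\psi:\K\to\Q$, which we normalize by $\psi(0)=0$. Let $A^P$ be the
extension to $\R$ of $\psi(R)\mapsto\psi(R+P)$. The identity
$A^{P+P'}=A^P\circ A^{P'}$ holds on $\Q$, hence on $\R$, and
$A^P(0)=\psi(P)$. So $A$ is a cascade.

For any two cascades $A$ and $B$, the map $A^R(0)\mapsto B^R(0)$ extends to
an increasing homeomorphism $H$ of $\R$. The identity $H\circ A^P=B^P\circ H$
holds on the $A$-orbit of $0$, hence everywhere. If $A$ and $B$ consist of
translations, this orbit is a dense subgroup of $\R$ on which $H$ is
additive. Being continuous, $H$ is then linear.

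Suppose finally that $\bth$ is irrational. Then germs can be evaluated at
$\bth$ itself, and by Lemma \ref{lem:sign}, $\tau(P):=L(P)(\bth)$ is a
strictly increasing homomorphism $\K\to\R$. Its image is dense, since it is a
subgroup containing the positive numbers $l_n(\bth)$, which tend to $0$.
Hence the translations $x\mapsto x+\tau(P)$ form a cascade.
\end{proof}

\end{document}
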